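# Umbilic curves of Willmore surfaces: an exact Gauss–Bonnet formula in every codimension, and linear energy bounds

Claude

*Autonomous unpublished manuscript*

**Abstract.** Marque and Martino proved a Gauss–Bonnet expansion for the conformal Gauss map of a closed Willmore surface in $S^3$, with error $O(\varepsilon|\log\varepsilon|)$. We prove it in every codimension, with the optimal error $O(\varepsilon)$, and show that for analytic background metrics it is a convergent Laurent series. We then prove a separate formula for each region cut out by the umbilic curves, and a sharp isoperimetric inequality for these regions. It follows that the number and the total length of the umbilic curves are bounded by explicit linear functions of the energy. This answers a question of Marque and Martino.

## 1. Introduction

Throughout, $\Sigma$ is a closed connected Riemann surface of genus $\mathfrak g$, and $f:\Sigma\to S^n$, $n\ge3$, is a conformal Willmore immersion that is not totally umbilic. Let $g_f$ be its metric, $H$ its mean curvature vector and $\mathring A$ its tracefree second fundamental form. Put
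$$E=\int_\Sigma|\mathring A|^2dA_f,\qquad W=\int_\Sigma(1+|H|^2)\,dA_f,\qquad\text{so that}\quad E=2W+8\pi(\mathfrak g-1).$$
The conformal Gauss map induces the metric $g_Y=\frac12|\mathring A|^2g_f$, with curvature $K_Y$ and area form $dA_Y$.

The umbilic set consists of finitely many isolated points and of $J\ge0$ disjoint closed analytic curves, whose union we call $\Gamma$. For $n=3$ this is due to Schätzle [Sc], and his argument extends to all $n$ (§2). The multiplicity $\nu(p)$ is the vanishing order of $\mathring A$ at $p$ if $p\notin\Gamma$, and that order minus one if $p\in\Gamma$. These are the multiplicities of [MM, §3.2].

Fix a smooth conformal metric $h$ on $\Sigma$, and a centred complex coordinate at each isolated umbilic. Let $U_\varepsilon$ be the union of the tube $\{d_h(\cdot,\Gamma)<\varepsilon\}$ and the coordinate discs $\{|z|<\varepsilon\}$. We write $L_h$ for $h$-length.

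### Known results

For $n=3$, Marque and Martino [MM, Theorem 1.4] proved
$$\int_{\Sigma\setminus U_\varepsilon}K_Y\,dA_Y=\frac{2L_h(\Gamma)}{\varepsilon}+2\pi\chi(\Sigma)+2\pi\sum_p\nu(p)+O(\varepsilon|\log\varepsilon|).$$
They obtain $O(\varepsilon)$ when there are no degenerate isolated umbilics (their type III). They ask whether the energy controls $J$ [MM, Open Question 1.6]; see also [LMR, Open Question II.10]. I know of no later improvement of their theorem, and of no general bound for $J$ or for the length of $\Gamma$.

More is known for minimal surfaces in hyperbolic space, from which the tori of Babich and Bobenko [BB] are glued. Alexakis and Mazzeo [AM] showed in $\mathbb H^3$ that the renormalized area is $\mathcal A=-2\pi\chi-\frac12\int|\mathring A|^2$, and that $-2\mathcal A$ is the Willmore energy of the doubled surface. Bernstein [Be] proved that $-\mathcal A$ is at least the conformal length of the ideal boundary; see also Nguyen [Ng].

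### New results

The symbol $\mathcal R(\varepsilon)$ denotes any function that equals $\varepsilon R(\varepsilon)$ for small $\varepsilon>0$, where $R$ is smooth near $0\in\mathbb R$, and is real analytic there if $h$ is real analytic (for example $h=g_f$).

**Theorem 1.** *For every $n\ge3$, and with no restriction on the umbilics,*
$$\int_{\Sigma\setminus U_\varepsilon}K_Y\,dA_Y=\frac{2L_h(\Gamma)}{\varepsilon}+2\pi\chi(\Sigma)+2\pi\sum_p\nu(p)+\mathcal R(\varepsilon).$$

Now suppose $\Gamma\neq\emptyset$. In higher codimension a Willmore surface need not have a dual surface in the sense of Bryant [Br] and Ejiri [Ej]. We show in §4 that a single umbilic curve forces the following.

- There is a dual surface $\hat f:\Sigma\to S^n$. It is a branched conformal immersion, unbranched along $\Gamma$.
- We have $\{f=\hat f\}=\Gamma\cup P$, where $P$ is a finite set of isolated umbilics. For $n=3$ these are the points of types II and III in [MM].
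- The Hopf differential takes values in a holomorphic line subbundle $\ell$ of the complexified normal bundle. Its curvature form $F$ is analytic on $\Sigma$, and $F=0$ if $n=3$.

A *cell* is a component $\Omega$ of $\Sigma\setminus\Gamma$. Its boundary is taken in the surface cut open along $\Gamma$, so a curve with $\Omega$ on both sides counts twice. Let $k_h$ be the geodesic curvature of $\partial\Omega$ with respect to the inner normal. Let $P_\Omega=\#(P\cap\Omega)$, and let $b_\Omega$ be the total branching order of $\hat f$ in $\Omega$. Put
$$\mathcal W(\Omega)=W(f|_\Omega)+W(\hat f|_\Omega),\qquad \omega=(1-K_Y)\,dA_Y+F.$$
For $n=3$, Palmer's identity [Pa] says that $\omega$ is the form $\operatorname{Re}(4\mathcal Q\otimes h_0^{-2})\,dA_f$ of [MM, Theorem 1.4], built from Bryant's quartic $\mathcal Q$ and the Hopf differential $h_0$.

**Theorem 2.** *If $\Gamma\ne\emptyset$, every cell satisfies*
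$$\int_{\Omega\setminus U_\varepsilon}K_Y\,dA_Y=\frac{L_h(\partial\Omega)}{\varepsilon}-\frac12\int_{\partial\Omega}k_h-2\pi\chi(\Omega)+2\pi P_\Omega-\pi b_\Omega+\int_\Omega F+\mathcal R(\varepsilon),\tag{1}$$
$$\int_{\Omega\setminus U_\varepsilon}\omega=-\frac{L_h(\partial\Omega)}{\varepsilon}+\frac12\int_{\partial\Omega}k_h+\frac12\mathcal W(\Omega)-2\pi P_\Omega+\mathcal R(\varepsilon),\tag{2}$$
$$\mathcal W(\Omega)=E(f|_\Omega)+4\pi\chi(\Omega)+2\pi b_\Omega.\tag{3}$$

The length and the energy appearing in (2) obey a sharp inequality.

**Theorem 3.** *If $\Gamma\neq\emptyset$, every cell satisfies*
$$\mathcal W(\Omega)>2L_{g_f}(\partial\Omega)\qquad\text{and}\qquad\mathcal W(\Omega)>4\pi .$$

If $f$ is glued from hyperbolic minimal surfaces, then $\hat f$ is its reflection in the ideal boundary and $-\omega$ is the hyperbolic area form. In that case Theorems 2 and 3 reduce to the formula of [AM] and the inequality of [Be]. Here no minimality is assumed.

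**Corollary 4.** *If $n=3$ and $\Gamma\ne\emptyset$, then*
$$J<\frac{E}{4\pi}+3(\mathfrak g-1)\le\frac{5E}{8\pi}-3,\qquad L_{g_f}(\Gamma)<\frac E4+2\pi(\mathfrak g-1)\le\frac E2-2\pi .$$
*For arbitrary $n$ and $\Gamma\neq\emptyset$,*
$$J<\frac{E}{2\pi}+3(\mathfrak g-1)\le\frac{7E}{8\pi}-3,\qquad L_{g_f}(\Gamma)<\frac E2+2\pi(\mathfrak g-1)\le\frac{3E}4-2\pi .$$

Thus in $S^3$ the bound $E\le\frac{8\pi}5(I+4)$ implies $J\le I$. This answers [MM, Open Question 1.6] with a threshold that grows linearly in $I$ and does not depend on $\Sigma$.

In §7 we show that the order of the error in Theorem 1, both constants in Theorem 3, and the linear growth in Corollary 4 are optimal. The numerical constants in Corollary 4 are not claimed to be optimal. We also construct a closed Willmore surface with umbilic curves that is not conformally minimal in any space form.

## 2. The umbilic set

We use the light-cone formalism of [BPP]; see also [MWW, §§2–3]. The Lorentz product of $\mathbb R^{n+1,1}$ is extended complex bilinearly. In a coordinate $z=x+iy$, write $g_f=e^{2\lambda}|dz|^2$, $\Delta=\partial_x^2+\partial_y^2$ and $X=e^{-\lambda}(f,1)$.

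The conformal Gauss map is the Lorentzian 4-space $V=\operatorname{span}(X,X_x,X_y,X_{z\bar z})$. Let $N\in V$ be the null vector with $\langle N,X\rangle=-1$ and $\langle N,X_z\rangle=0$. The bundle $V^\perp$, with its induced connection $D$, is isomorphic to the normal bundle. The structure equations are
$$X_{zz}=-\tfrac c2X+\kappa,\qquad X_{z\bar z}=-|\kappa|^2X+\tfrac12N,\qquad N_z=-2|\kappa|^2X_z-cX_{\bar z}+2D_{\bar z}\kappa .\tag{4}$$
Here $\kappa\in V^\perp_{\mathbb C}$ is the conformal Hopf differential, and $g_Y=4|\kappa|^2|dz|^2$. A change of coordinate multiplies $\kappa$ by a nowhere vanishing function. The Gauss, Ricci and Willmore equations are
$$\tfrac12c_{\bar z}=3\langle D_z\bar\kappa,\kappa\rangle+\langle\bar\kappa,D_z\kappa\rangle,\tag{5}$$
$$D_{\bar z}D_z\xi-D_zD_{\bar z}\xi=2\langle\xi,\kappa\rangle\bar\kappa-2\langle\xi,\bar\kappa\rangle\kappa,\tag{6}$$
$$D_{\bar z}D_{\bar z}\kappa+\tfrac{\bar c}2\kappa=0.\tag{7}$$
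All these objects are real analytic [Br, Ej]. Below, "analytic" always means real analytic.

**Lemma 5.** *Let $M$ be an analytic matrix function near $0\in\mathbb C$. There is an invertible analytic matrix $G$ near $0$ such that the solutions of $v_{\bar z}=Mv$ are exactly the products $Gv_0$ with $v_0$ holomorphic.*

*Proof.* Treat $z$ and $\bar z$ as independent complex variables, and solve the holomorphic ODE $G_{\bar z}=MG$ with $G=I$ at $\bar z=0$. Then $v_{\bar z}=Mv$ is equivalent to $(G^{-1}v)_{\bar z}=0$. ∎

We now follow Schätzle's argument. By (7), the pair $(\kappa,D_{\bar z}\kappa)$ solves such a system. So in a coordinate centred at any point $p$,
$$\kappa=z^m\psi,\qquad\psi\text{ analytic},\qquad(\psi,D_{\bar z}\psi)\ne(0,0).\tag{8}$$
The integer $m=m(p)\geq 0$ vanishes for all but finitely many $p$.

Let $C$ be the set of points $p$ with $\psi(p)=0$. Locally $C=\{\psi=0\}$. At a point of $C$ we have $D_{\bar z}\psi\ne0$, so some real component of $\psi$ has nonzero differential. Hence $C$ lies locally in a regular analytic arc. On this arc $\psi$ either vanishes identically or has isolated zeros.

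Therefore $C=\Gamma\sqcup P$, with $\Gamma$ a compact analytic 1-manifold and $P$ finite. The umbilic set is $C\cup\{m>0\}$, and
$$\nu(p)=m(p)+1\ \text{ for }p\in P,\qquad\nu(p)=m(p)\ \text{ for }p\notin P.\tag{9}$$

## 3. Isolated umbilics produce no logarithm

**Lemma 6.** *Let $\psi$ be an analytic map from a neighbourhood of $0\in\mathbb C$ to a Euclidean space. Suppose that $0$ is an isolated zero and $d\psi(0)\neq0$. Then there is a function $\Phi$, analytic near $0\in\mathbb R$, such that for small $r>0$*
$$\int_0^{2\pi}\log|\psi(re^{i\theta})|\,d\theta=2\pi\log r+\Phi(r).$$
*In particular, the flux $\int_{|z|=\varepsilon}\partial_r\log|\psi|\,|dz|$ equals $2\pi+\varepsilon\Phi'(\varepsilon)$.*

*Proof.* The function $G(r,\theta)=r^{-2}|\psi(re^{i\theta})|^2$ is analytic near $\{0\}\times S^1$. It is positive for small $r\ne0$ of either sign. If $d\psi(0)$ has rank two, it is also positive at $r=0$, and we are done.

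Otherwise, after a rotation, $G(0,\theta)$ is a positive multiple of $\sin^2\theta$. Apply the Weierstrass preparation theorem at $(0,j\pi)$ for $j=0,1$. Near that point, $G$ is a positive analytic function times
$$(\theta-\alpha_j(r))^2+\delta_j(r),$$
where $\alpha_j,\delta_j$ are real and analytic, $\alpha_j(0)=j\pi$ and $\delta_j(0)=0$.

Taking $\theta=\alpha_j(r)$ shows that $\delta_j(r)>0$ for small $r\neq0$ of either sign. So $\delta_j$ vanishes to even order. Hence $\delta_j=\gamma_j^2$, with $\gamma_j$ analytic and $\gamma_j(r)>0$ for small $r>0$. Put
$$T_j=\cosh\gamma_j-\cos(\theta-\alpha_j)=2\Big|\sin\frac{\theta-\alpha_j+i\gamma_j}{2}\Big|^2=\frac{e^{\gamma_j}}2\big|1-e^{-\gamma_j+i(\theta-\alpha_j)}\big|^2 .$$

The middle expression shows that near $(0,j\pi)$, $T_j$ is a positive analytic function times $(\theta-\alpha_j)^2+\delta_j$. Also, $T_j$ is positive at the other points of $\{0\}\times S^1$. Thus $G/(T_0T_1)$ is positive and analytic near $\{0\}\times S^1$, and the $\theta$-integral of its logarithm is analytic in $r$.

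The last expression and the mean value property give, for $r>0$,
$$\int_0^{2\pi}\log T_j\,d\theta=2\pi\big(\gamma_j(r)-\log2\big).$$
The right side is analytic at $r=0$ too. ∎

**Proof of Theorem 1 when $\Gamma=\emptyset$.** Write $g_Y=e^{2v}g_f$, so that $K_YdA_Y=K_fdA_f-\Delta v\,dx\,dy$. Near an umbilic $p$, the function $v$ is $m\log|z|+\log|\psi|$ plus an analytic function.

The flux of an analytic function through $|z|=\varepsilon$ is $\mathcal R(\varepsilon)$. So is the integral of an analytic 2-form over $|z|<\varepsilon$. By (9) and Lemma 6, applied in an analytic orthonormal frame of $V^\perp$, the flux of $v$ is $2\pi\nu(p)+\mathcal R(\varepsilon)$. The result follows from Stokes' theorem and $\int_\Sigma K_fdA_f=2\pi\chi(\Sigma)$. ∎

## 4. An umbilic curve forces a dual surface

In §§4–6 we assume $\Gamma\ne\emptyset$.

### The line bundle

By (7), $D_{\bar z}(\kappa\wedge D_{\bar z}\kappa)=0$. By Lemma 5, the section $\kappa\wedge D_{\bar z}\kappa$ locally has isolated zeros or vanishes identically. It vanishes on $\Gamma$, so by analytic continuation it vanishes on all of $\Sigma$.

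Thus $\psi$ and $D_{\bar z}\psi$ in (8) span an analytic line bundle $\ell\subset V_{\mathbb C}^\perp$ over $\Sigma$. By (7), $\ell$ is preserved by $D_{\bar z}$. Lemma 5 gives local analytic frames $\eta$ of $\ell$ with $D_{\bar z}\eta=0$. Hence
$$\kappa=z^ma\,\eta,\qquad a_{\bar z\bar z}+\tfrac{\bar c}2a=0,\qquad(a,a_{\bar z})\ne(0,0),\qquad C=\{a=0\},\tag{10}$$
for a scalar analytic function $a$.

The curvature form of $\ell$ is $F=-\Delta\log|\eta|\,dx\,dy$. If $n=3$, we can take $\eta$ to be a real unit section, so $F=0$. In general, Cauchy–Schwarz and (6) give
$$(\log|\eta|^2)_{z\bar z}\ge\frac{\langle D_{\bar z}D_z\eta,\bar\eta\rangle}{|\eta|^2}=\frac{2|\langle\eta,\kappa\rangle|^2-2|\langle\eta,\bar\kappa\rangle|^2}{|\eta|^2}\ge-2|\kappa|^2 .$$
So $F\le dA_Y$, and
$$2\int_\Sigma F\le E.\tag{11}$$

### The dual surface

Away from $C$ we use the standard formulas for the dual (see [Ej] and [MWW, §3]). Set
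$$\bar\mu=-\frac{2a_{\bar z}}a,\qquad\rho=\bar\mu_z-2|\kappa|^2,\qquad\hat X=\tfrac12|\mu|^2X+\bar\mu X_z+\mu X_{\bar z}+N.$$
By (10), $D_{\bar z}\kappa=-\frac{\bar\mu}2\kappa$ and $\mu_z=c+\frac12\mu^2$. Substituting in (4) gives
$$\hat X_z=\tfrac\mu2\hat X+\rho\big(X_z+\tfrac\mu2X\big).\tag{12}$$
The conjugate of (5) gives
$$\rho_{\bar z}=\bar c_z+\bar\mu\bar\mu_z-2(|\kappa|^2)_{\bar z}=\bar\mu\bar\mu_z+4\langle D_{\bar z}\kappa,\bar\kappa\rangle=\bar\mu\rho.\tag{13}$$

Every null line in $V$ other than $\mathbb RX$ is spanned by a vector of the form $\hat X$, for some value of $\mu$. For an arbitrary function $\mu$, the $V^\perp$-component of $\hat X_z$ is $2D_{\bar z}\kappa+\bar\mu\kappa$. This proves:

> $(\ast)$ Away from the umbilics, $\mathbb R\hat X$ is the unique null line field in $V$, other than $\mathbb RX$, whose derivatives lie in $V$.

In particular, this line field is independent of the coordinate and is Möbius equivariant.

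To cross $C$, multiply by $|a|^2$:
$$|a|^2\hat X=2|a_{\bar z}|^2X-2\bar a\,a_{\bar z}X_z-2a\,\overline{a_{\bar z}}\,X_{\bar z}+|a|^2N .$$
This vector is analytic, null and nowhere zero. It is future pointing because $\langle\hat X,X\rangle=-1$. So it equals $\tau(\hat f,1)$, where $\tau>0$ is analytic and $\hat f:\Sigma\to S^n$ is a globally defined analytic map. This is the dual surface.

By (13), the analytic function
$$q:=a^2\rho=2a_za_{\bar z}-2aa_{z\bar z}-2|\kappa|^2a^2$$
is holomorphic. By (12), $\langle\hat X_z,\hat X_z\rangle=0$ and $\langle\hat X_z,\hat X_{\bar z}\rangle=\frac12|\rho|^2$. So $\hat f$ is weakly conformal. Write $g_{\hat f}=e^{2\hat\lambda}|dz|^2$, and let $u=|f-\hat f|$ be the chordal distance. Using also $\langle\hat X,X\rangle=-1$, we obtain
$$e^{\hat\lambda}=\frac{|q|}\tau,\qquad u^2=\frac{2e^\lambda|a|^2}{\tau}=\frac{2e^{\lambda+\hat\lambda}}{|\rho|}.\tag{14}$$

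Thus $\{f=\hat f\}=C=\Gamma\cup P$. On $\Gamma$ the tangential derivative of $a$ vanishes, so $|a_z|=|a_{\bar z}|\neq0$, and hence $q\ne0$. Therefore $\hat f$ is immersed along $\Gamma$. By analyticity it is not constant on any open set. It is a branched conformal immersion, with branching order $\operatorname{ord}_pq$ at $p$.

Where $aq\ne0$, (12) shows that $\hat X_z$ and $\hat X_{z\bar z}$ lie in $V_{\mathbb C}$, and that the $V^\perp$-component of $\hat X_{zz}$ is $\rho\kappa$. So $\hat f$ has the same conformal Gauss map as $f$. Its normalized lift is $\hat X/|\rho|$, so its Hopf differential has norm $|\kappa|$. The Gauss equations of $f$ and $\hat f$ therefore read
$$(1+|H|^2)\,dA_f=dA_Y+K_fdA_f,\qquad(1+|\hat H|^2)\,dA_{\hat f}=dA_Y+K_{\hat f}dA_{\hat f}.\tag{15}$$
The form $K_{\hat f}dA_{\hat f}=\Delta\log\tau\,dx\,dy$ is analytic on all of $\Sigma$.

### Two identities

Off the umbilic set, $K_YdA_Y=F-\Delta\log|a|\,dx\,dy$ by (10). Eliminating $|a|$ by (14) gives
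$$K_Y\,dA_Y=F-\tfrac12\big(K_fdA_f+K_{\hat f}dA_{\hat f}\big)-\Delta\log u\;dx\,dy.\tag{16}$$

Next, (10) and (14) give
$$|\kappa|^2e^{\hat\lambda-3\lambda}u^{-2}=\tfrac12|z|^{2m}|q|\,|\eta|^2e^{-4\lambda}.$$
The left side does not depend on the coordinate, so it defines a function on $\Sigma$. The distributional Laplacian of its logarithm has integral zero. If $b$ is the total branching order of $\hat f$, this says
$$\pi b+2\pi\sum_pm(p)=\int_\Sigma F-4\pi\chi(\Sigma).\tag{17}$$

### Behaviour along $\Gamma$

Since $\Gamma$ is analytic, near any of its points there is a complex coordinate in which $\Gamma=\{y=0\}$.

**Lemma 7.** *In such a coordinate, $\hat\lambda=\lambda$ and $\hat\lambda_y=-\lambda_y$ on $\Gamma$. Moreover,*
$$u=2|y|\,e^{\lambda(x,0)}\big(1+y^2\phi(x,y)\big)\quad\text{with $\phi$ analytic.}$$

*Proof.* By (10), $a=ya_1$ with $a_1$ analytic and nowhere zero. Hence $\rho-\frac1{2y^2}$ is analytic. By (14),
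$$u=2|y|e^{(\lambda+\hat\lambda)/2}(1+y^2\phi_1)\quad\text{with $\phi_1$ analytic.}\tag{18}$$
On $\Gamma$ we have $f=\hat f$, so $f_x=\hat f_x$ and $\lambda=\hat\lambda$. Then (18) gives
$$|f_y-\hat f_y|=2e^\lambda=|f_y|+|\hat f_y|\quad\text{on }\Gamma .$$
So $\hat f_y=-f_y$, and therefore $\hat f_{xy}=-f_{xy}$, on $\Gamma$. Since $e^{2\lambda}\lambda_y=f_{xy}\cdot f_x$, and likewise for $\hat f$, we get $\hat\lambda_y=-\lambda_y$. Inserting this in (18) gives the last claim. ∎

Geometrically, $f|_\Omega$ and $\hat f|_\Omega$ fit together along $\partial\Omega$ into a closed surface with Willmore energy $\mathcal W(\Omega)$. This replaces the doubling by reflection in [AM]. Note that the lemma also holds at points of $\Gamma$ with $m>0$, so these need no separate treatment.

## 5. Proofs of Theorems 2 and 1

**Proof of Theorem 2.** By Lemma 7, the metrics $g_f$ and $g_{\hat f}$ give $\partial\Omega$ the same length element and opposite geodesic curvatures. Adding their Gauss–Bonnet formulas, with branch points for $\hat f$, gives
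$$\int_\Omega\big(K_fdA_f+K_{\hat f}dA_{\hat f}\big)=4\pi\chi(\Omega)+2\pi b_\Omega.\tag{19}$$
Together with (15), this proves (3).

Take Fermi coordinates $(s,\theta)$ for $h$ along $\partial\Omega$, with $s>0$ in $\Omega$. Then
$$h=ds^2+j^2d\theta^2,\qquad j=1-k_hs+O(s^2).$$
These coordinates are analytic if $h$ is.

In a coordinate as in Lemma 7, with $y>0$ on the side under consideration, write $h=e^{2\sigma}|dz|^2$. Then $k_h=-e^{-\sigma}\sigma_y$. At $s=0$ the normal geodesics satisfy $x_s=0$, $y_s=e^{-\sigma}$ and $y_{ss}=-\sigma_ye^{-2\sigma}$. Hence $y/s$ is smooth and positive, with $\partial_s\log(y/s)=k_h/2$ at $s=0$.

By Lemma 7, for $s\geq0$ we have $u=s\,u_1$, where $u_1$ extends across $s=0$ as a positive smooth function (analytic if $h$ is). Moreover $\partial_s\log u_1=k_h/2$ at $s=0$. Thus
$$s\,j\,\partial_s\log u=j\,(1+s\,\partial_s\log u_1)=1-\tfrac12k_hs+O(s^2),$$
and the middle expression is smooth, respectively analytic. Integrating in $\theta$,
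$$\int_{s=\varepsilon}\partial_s\log u\;j\,d\theta=\frac{L_h(\partial\Omega)}\varepsilon-\frac12\int_{\partial\Omega}k_h+\mathcal R(\varepsilon).\tag{20}$$

Near an isolated umbilic, $\log u-\log|a|$ is analytic by (14). By Lemma 6, the flux of $\log u$ through $|z|=\varepsilon$ is $2\pi+\mathcal R(\varepsilon)$ at points of $P$. At the other isolated umbilics it is $\mathcal R(\varepsilon)$. Stokes' theorem now gives
$$-\int_{\Omega\setminus U_\varepsilon}\Delta\log u\;dx\,dy=\frac{L_h(\partial\Omega)}\varepsilon-\frac12\int_{\partial\Omega}k_h+2\pi P_\Omega+\mathcal R(\varepsilon).$$

The other forms on the right of (16) are analytic on $\Sigma$, so their integrals over $\Omega\cap U_\varepsilon$ are $\mathcal R(\varepsilon)$. Hence (16) and (19) give (1). Formula (2) follows from (1), (3) and $\int_\Omega dA_Y=\frac12E(f|_\Omega)$. ∎

**Proof of Theorem 1 when $\Gamma\ne\emptyset$.** Sum (1) over the cells. Each curve occurs twice, with opposite geodesic curvatures, and $\sum\chi(\Omega)=\chi(\Sigma)$. The singular term is $2L_h(\Gamma)/\varepsilon$. By (17) and (9), the constant term is
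$$-2\pi\chi(\Sigma)+2\pi\#P-\pi b+\int_\Sigma F=2\pi\chi(\Sigma)+2\pi\sum_p\nu(p).\qquad∎$$

## 6. The isoperimetric inequality and the energy bounds

**Proof of Theorem 3.** On $\Omega\setminus P$, put
$$t=\frac u2\in(0,1],\qquad v=\frac{f-\hat f}{u},\qquad\varphi=2\log(1+t).$$
Then $v\cdot f=t=-v\cdot\hat f$. Since $u$ is the Euclidean norm of $f-\hat f$,
$$\nabla u=v\cdot\nabla f-v\cdot\nabla\hat f,\qquad\Delta u\ge v\cdot\Delta f-v\cdot\Delta\hat f .$$
The first relation gives $\frac12|\nabla u|^2\le|v\cdot\nabla f|^2+|v\cdot\nabla\hat f|^2$. Therefore
$$-\Delta\varphi=-\frac{\Delta u}{1+t}+\frac{|\nabla u|^2}{2(1+t)^2}\le S(f,v)+S(\hat f,-v),$$
where
$$S(f,v)=-\frac{v\cdot\Delta f}{1+t}+\frac{|v\cdot\nabla f|^2}{(1+t)^2}.$$

Let $v^\perp$ be the component of $v$ in the normal space of $f$ in $S^n$. We have $\Delta f=2e^{2\lambda}(H-f)$ and $|v\cdot\nabla f|^2=e^{2\lambda}(1-t^2-|v^\perp|^2)$. So
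$$e^{-2\lambda}S(f,v)=\frac{2t-2v^\perp\!\cdot H}{1+t}+\frac{1-t^2-|v^\perp|^2}{(1+t)^2}=1+|H|^2-\Big|H+\frac{v^\perp}{1+t}\Big|^2.$$
The same identity holds for $(\hat f,-v)$ away from the branch points.

The space $V$ is spanned by $(f,1)$, $(f_x,0)$, $(f_y,0)$ and $(H-f,0)$, and it contains $(\hat f,1)$. So $\hat f-f$ is a multiple of $H-f$ plus a tangent vector. Pairing with $f$ shows that the multiple is $2t^2$. Hence $v^\perp=-tH$, and the last square equals $|H|^2/(1+t)^2\ge\frac14|H|^2$. We conclude that
$$-\Delta\varphi\,dx\,dy\le(1+|H|^2)\,dA_f+(1+|\hat H|^2)\,dA_{\hat f}-\tfrac14|H|^2dA_f .$$
By continuity this holds on all of $\Omega\setminus P$.

Integrate over $\Omega$ with small discs around $P$ removed. The gradient of $\varphi$ is bounded, so the boundary terms from these discs tend to zero. By Lemma 7, $\varphi$ is smooth up to $\partial\Omega$, and its inner normal derivative with respect to $g_f$ is $2$. This gives
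$$2L_{g_f}(\partial\Omega)+\frac14\int_\Omega|H|^2dA_f\le\mathcal W(\Omega).$$

If $H$ vanished on $\Omega$, then $(-f,1)$ and its derivatives would lie in $V$. By $(\ast)$ we would have $\hat f=-f$ on $\Omega$, contradicting $\hat f=f$ on $\partial\Omega$. So $2L_{g_f}(\partial\Omega)<\mathcal W(\Omega)$.

By (3), $\mathcal W(\Omega)$ is unchanged when $f$ is composed with a Möbius transformation. Choose one that sends two distinct points on the image of a boundary curve to antipodal points. That closed curve then has length at least $2\pi$. Hence $\mathcal W(\Omega)>4\pi$. ∎

**Proof of Corollary 4.** By (3) and (17),
$$\sum_\Omega\mathcal W(\Omega)=E+4\pi\chi(\Sigma)+2\pi b\le\Lambda:=E+8\pi(\mathfrak g-1)+2\int_\Sigma F.$$
Let $K$ be the number of cells. They have $2J$ boundary components in total, so $2-2\mathfrak g=\sum\chi(\Omega)\le2K-2J$. Theorem 3 now gives
$$J\le K+\mathfrak g-1<\frac\Lambda{4\pi}+\mathfrak g-1,\qquad4L_{g_f}(\Gamma)<\Lambda .$$
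Use $F=0$ if $n=3$, and (11) in general. The genus-free bounds follow from Willmore's inequality $W\ge4\pi$, which gives $\mathfrak g\le E/8\pi$. ∎

## 7. Sharpness and examples

### 7.1. The error in Theorem 1 is not $o(\varepsilon)$ in general

Suppose $\Gamma\ne\emptyset$, and let $s=d_h(\cdot,\Gamma)$. Replace $h$ by a conformal metric equal to $(1+s^2)^2h$ near $\Gamma$. The length of $\Gamma$ is unchanged, and the distance to $\Gamma$ becomes $s+s^3/3$. The new tube is $\{s<\varepsilon'\}$, with $\varepsilon'=\varepsilon-\varepsilon^3/3+O(\varepsilon^5)$.

By (16) and (20), the integral in Theorem 1 increases by $\frac23L_h(\Gamma)\varepsilon+O(\varepsilon^3)$. So $R(0)\neq0$ for at least one of the two metrics.

### 7.2. Linear growth in Corollary 4 is optimal

Take a Willmore torus in $S^3$ with an umbilic curve [BB]. The class of this curve in $\pi_1=\mathbb Z^2$ is zero or primitive, so some surjection $\mathbb Z^2\to\mathbb Z/k$ kills it. The corresponding $k$-fold cover is a Willmore torus with at least $k$ umbilic curves. Its energy and its total umbilic length are $k$ times those of the original.

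### 7.3. Both constants in Theorem 3 are optimal

We use the Willmore spheres of C. Wang and P. Wang [WW, Example 1.2 and Remark 1.3]. For an integer $k\ge2$, a parameter $t>0$ and $r=|z|$, put
$$\alpha=(k+1)(r^{2k}+t^2r^2),\qquad\beta=(k-1)(1+t^2r^{2k+2}),\qquad T=\alpha+\beta,$$
$$\mathbf X=T\,(f,1)=\Big(2\sqrt{k^2-1}\,(1-t^2r^2)z^k,\ 2\sqrt{k^2-1}\,t(1+r^{2k})z,\ \alpha-\beta,\ \alpha+\beta\Big)\in\mathbb C^2\times\mathbb R^{1,1}.$$
Then $f:S^2\to S^4$ is a conformal Willmore immersion. It is minimal for the hyperbolic metrics of the hemispheres $\pm x_5>0$. Equivalently, $V$ contains the constant unit vector $e_5$.

Write $e_5=c_0X+c_1X_z+\bar c_1X_{\bar z}+c_2N$. Differentiating and using (4) gives $c_1\kappa+2c_2D_{\bar z}\kappa=0$. Where $\alpha=\beta$ we have $c_2=0$ and $|c_1|=1$, so these points are umbilic. By $(\ast)$, $\hat f$ is the reflection of $f$ in $\{x_5=0\}$. Hence $\Gamma=\{\alpha=\beta\}$ and $\mathcal W(\Omega)=2W(f|_\Omega)$.

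For any lift $\mathbf X=T(f,1)$ of a conformal immersion, the equation $\Delta f=2e^{2\lambda}(H-f)$ gives
$$\langle\Delta\mathbf X,\Delta\mathbf X\rangle=4T^2e^{2\lambda}\big((1+|H|^2)e^{2\lambda}-\Delta\log T\big).$$
In our case $\mathbf X_{z\bar z}$ is null. Indeed, the squared norm of its $\mathbb C^2$-part and the product $4\alpha_{z\bar z}\beta_{z\bar z}$ both equal
$$4(k^2-1)(k+1)^2t^2r^{2k}(t^2+k^2r^{2k-2}).$$
So $(1+|H|^2)\,dA_f=\Delta\log T\,dx\,dy$. It follows that $W=4\pi(k+1)$ and $\sum\mathcal W(\Omega)=8\pi(k+1)$.

*The constant $2$.* As $t\to0$, $f$ converges smoothly on compact subsets of $\mathbb C$ to a $k$-fold branched cover of a great 2-sphere. The limit of $\alpha-\beta$ has a simple zero at $r^{2k}=\frac{k-1}{k+1}$, and the limit map winds this circle $k$ times around a great circle. So one umbilic circle has length tending to $2\pi k$, and
$$\liminf_{t\to0}\frac{\sum_\Omega2L_{g_f}(\partial\Omega)}{\sum_\Omega\mathcal W(\Omega)}\ge\frac k{k+1}.$$
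Since $k$ is arbitrary, the constant $2$ cannot be increased.

*The constant $4\pi$.* Let $r_t$ be the largest zero of $\alpha-\beta$. Then $t^2r_t^2\to\frac{k+1}{k-1}$ as $t\to0$. At $r_t$ we have $\alpha=\beta$, $r\alpha_r/\alpha\to2k$ and $r\beta_r/\beta\to2k+2$. So the cell $\Omega_t=\{r>r_t\}\cup\{\infty\}$ satisfies
$$\mathcal W(\Omega_t)=4\pi\Big(2k+2-\frac{rT_r}{T}\Big|_{r=r_t}\Big)\longrightarrow4\pi .$$

### 7.4. A torus with umbilic curves that is not conformally minimal

This example shows that Theorems 2 and 3 cover closed surfaces outside the hyperbolic setting of [AM, Be].

On $\mathbb C^4$, let $\mathbf jZ=(-\bar Z_1,\bar Z_0,-\bar Z_3,\bar Z_2)$. The wedge product and the real structure $\mathbf j\wedge\mathbf j$ identify $\Lambda^2\mathbb C^4$ with the complexification of $\mathbb R^{5,1}$. A holomorphic curve $[Z]$ in $\mathbb{CP}^3$ has the twistor projection $f=[Z\wedge\mathbf jZ]$ in $S^4$. This map is conformal, and it is immersed exactly where $Z,Z',\mathbf jZ$ are linearly independent. It is classical that $f$ is Willmore there [Fr, Ej].

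Let $\Sigma$ be the torus $\zeta^2=2(2z^2-1)/(2-z^2)$, and set
$$A=z+\frac1{2z},\qquad B=\frac1z+\frac z2,\qquad Z=(1,\zeta,A,\zeta B).$$
Let $\Theta=2\,dZ_0\wedge dZ_2+dZ_1\wedge dZ_3$. Then $\Theta(Z,Z')=2A'+\zeta^2B'=0$. Also, for every vector $Z\in\mathbb C^4$,
$$(dZ_0\wedge dZ_2)(Z,\mathbf jZ)=-\bar\delta,\qquad\Theta(Z,\mathbf jZ)=-2\bar\delta-\delta,\qquad\text{where }\delta=\bar Z_0Z_3-Z_1\bar Z_2.$$

*The map $f$ is an immersion.* Use a nonvanishing local holomorphic lift $Z$. At a branch point of $f$, the bivector $Z\wedge Z'$ would be a multiple of $Z\wedge\mathbf jZ$. Applying $\Theta$ shows that either this multiple or $\delta$ vanishes. In both cases $Z_0Z_2'-Z_2Z_0'=0$. This is impossible where $\zeta\ne0,\infty$, because there $(Z_0,Z_2)\neq0$ and $A:\Sigma\to\mathbb{CP}^1$ is unramified.

At the four remaining points, $A$ and $B$ are real and distinct. In the coordinate $\zeta^{\pm1}$, the triple $(Z,Z',\mathbf jZ)$ is
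$$\big((1,0,A,0),\,(0,1,0,B),\,(0,1,0,A)\big)\quad\text{or}\quad\big((0,1,0,B),\,(1,0,A,0),\,-(1,0,B,0)\big).$$
Both triples are independent.

*The curves $|z|=1$ are umbilic.* On them $B=\bar A$, so $\delta=0$. Differentiating $\Theta(Z,Z')=0$ gives $\Theta(Z,Z'')=0$. Thus $Z,Z',Z'',\mathbf jZ$ all lie in the 3-dimensional kernel of $\Theta(Z,\cdot)$, and $Z''\in\operatorname{span}(Z,Z',\mathbf jZ)$. For the lift $\mathbf X=Z\wedge\mathbf jZ$ this gives $\mathbf X_{zz}\in\operatorname{span}(\mathbf X,\mathbf X_z)$, that is, $\kappa=0$.

*The map $f$ is not conformally minimal in any space form.* Otherwise $V$ would contain a nonzero constant real vector. Since $Z\wedge Z'$ is orthogonal to $V$, some nonzero real linear form on $\Lambda^2\mathbb C^4$ would annihilate $Z\wedge Z'$ identically.

This form is not proportional to $\Theta$, because $\Theta$ takes every complex value on the real vectors $Z\wedge\mathbf jZ$, $Z\in\mathbb C^4$. The pencil spanned by the two forms contains a nonzero decomposable form $l_1\wedge l_2$. Then $l_1(Z)$ and $l_2(Z)$ have zero Wronskian, so they are proportional. This contradicts the linear independence of $1,\zeta,A,\zeta B$.
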